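# A direct proof of the Sanov-type large deviation principle for Schatten balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhos, Kabluchko and Prochno proved a large deviation principle (LDP) for the singular values of a random rectangular matrix in a Schatten $p$-ball. We give a short proof from Weyl's integration formula and the law of large numbers. One argument covers all $0<p\le\infty$, the ball and the sphere, and it uses no earlier large deviation theorem. We also compute the minimizer of the rate function and its additive constant for every $p$ and every positive aspect ratio.

## 1. Results and previous work

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $\beta=\dim_{\mathbb R}\mathbb K$. Fix $p\in(0,\infty]$, with $1/\infty=0$. Let $m=m(n)\le n$ satisfy $m/n\to c\in(0,1]$, and put $N=\beta mn$.

The Schatten ball $\mathbb B_p\subset\mathbb K^{m\times n}$ consists of the matrices $X$ whose vector of singular values satisfies $\|s(X)\|_p\le1$. The cone measure on its boundary is the law of $X/\|s(X)\|_p$ for $X$ uniform in $\mathbb B_p$.

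Let $\mathcal M$ be the space of probability measures on $[0,\infty)$ with the weak topology. Write $\|\mu\|=(\int x^p\,d\mu)^{1/p}$, or $\|\mu\|=\sup\operatorname{supp}\mu$ if $p=\infty$. On $\mathcal K=\{\mu\in\mathcal M:\|\mu\|\le1\}$ define

$$
S(\mu)=\frac c2\iint\log|x^2-y^2|\,d\mu(x)\,d\mu(y)+(1-c)\int\log x\,d\mu(x)\in[-\infty,\infty),
$$

and let $S^*=\sup_{\mathcal K}S$. Throughout, a term with coefficient zero is omitted.

**Theorem 1.** For each $n$, let $X_n$ be either uniform in $\mathbb B_p$ or distributed according to the cone measure. Then

$$
\mu_n=\frac1m\sum_{i=1}^m\delta_{m^{1/p}s_i(X_n)}
$$

satisfies the LDP in $\mathcal M$ with speed $N$ and good rate function equal to $S^*-S$ on $\mathcal K$ and to $+\infty$ elsewhere. Moreover, let

$$
Z_n=\int_{(0,\infty)^m}e^{-\beta n\sum_i y_i^{p/2}}\prod_i y_i^{\beta(n-m+1)/2-1}\prod_{i<j}|y_i-y_j|^\beta\,dy .
$$

Then $B_{c,p}=\lim N^{-1}\log Z_n$ exists in $\mathbb R$, and

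$$
S^*=B_{c,p}+\frac{\log(ep)}p .
$$

For $p=\infty$, the exponential in $Z_n$ means the indicator of $[0,1]^m$, and $\log(ep)/p$ means $0$.

To describe the minimizer, let $\omega$ be the arcsine law on an interval $[a,b]$ with $0\le a<b$. Its density is $1/(\pi\sqrt{(t-a)(b-t)})$. Let $\omega'$ be its image under $t\mapsto ab/t$. For $p<\infty$, put $q=p/2$ and define $a$, $b$ and $h$ by

$$
\int t^q\,d\omega=1+c,\qquad \int t^q\,d\omega'=1-c,\qquad h(y)=\int\frac{y^q-t^q}{y-t}\,d\omega(t).\tag{1}
$$

For $p=\infty$, put

$$
a=\Big(\frac{1-c}{1+c}\Big)^2,\qquad b=1,\qquad h(y)=\frac{1+c}{1-y}.\tag{2}
$$

**Theorem 2.** The equations in (1) have a unique solution $(a,b)$. For every $p\in(0,\infty]$, the rate function has a unique minimizer $\mu^*$. It is supported on $[\sqrt a,\sqrt b]$, where its Lebesgue density is

$$
\frac{\sqrt{(x^2-a)(b-x^2)}}{\pi c\,x}\,h(x^2).\tag{3}
$$

Furthermore,

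$$
S^*=\frac c2\log\frac{b-a}4+\frac{1-c^2}{2c}\log\frac{\sqrt a+\sqrt b}2-\frac{(1-c)^2}{8c}\log(ab)-\frac1{2p}.\tag{4}
$$

Together these contain every assertion of the Sanov-type theorems of Juhos, Kabluchko and Prochno [JKP, Theorems 7 and 8], which are the results of that paper reproved here.

### Previous proofs

The square case is due to Kabluchko, Prochno and Thäle [KPT]. The rectangular case is due to [JKP], whose proof is the only one I know. For $p<\infty$ it extends the method of [KPT] as follows.

1. It represents the singular values through an auxiliary log-gas and imports the LDP of Hiai and Petz [HP] for that gas.
2. It proves a second LDP, for the empirical measure jointly with a moment. This needs a three-stage regularization of measures, a quantile construction, a two-parameter truncation and exponential tightness.
3. It applies the contraction principle three times.

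The case $p=\infty$ is treated separately, by adapting the proof in [HP]. The properties of the minimizer are imported from weighted potential theory [ST].

There are also general LDPs for Gibbs measures [DLR, GZ, WZ1], which apply to log-gases once their approximation hypotheses are checked. Wang and Zeng [WZ1] point out that the hypotheses of the Hiai–Petz theorem exclude $c=1$, and their theorem covers that case. Their work on square Schatten balls [WZ2] builds on [KPT].

### What is new

We use none of steps 1–3. We stay on the compact set $\mathcal K$ and use two properties of the Weyl density: it is homogeneous, and it increases when an ordered vector is added to its argument. As a result, a single typical sample from $\mu$ gives the lower bound at $\mu$, however singular $\mu$ is, on the ball and the sphere at once.

The conclusions are also stronger. The cone measure for $p=\infty$ is included. For $c<1$ and $p\notin\{2,\infty\}$, formulas (3) and (4) supply the minimizer and the constant, which [JKP] lists as not explicitly known.

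Several ingredients have precedents.

- Comparing the Weyl integral with the maximum of its integrand goes back to Saint Raymond [SR].
- Truncating the logarithm and perturbing by ordered vectors come from Ben Arous and Guionnet [BG]; see [AGZ, §2.6].
- Letting one particle carry the missing moment is an idea of [KPT].
- Independent samples are used for lower bounds in [DLR, GZ], and $U$-statistics in [WZ1].
- Section 4 uses the classical one-interval ansatz for a Cauchy transform. Up to scaling, the endpoint equations in (1) are equivalent to those recorded in [JKP].

## 2. The Weyl density

Let $C=\{x\in\mathbb R^m:0\le x_1\le\dots\le x_m\}$. For $x\in C$ put

$$
L_x=\frac1m\sum_i\delta_{x_i},\qquad |x|=\|L_x\|,\qquad W(x)=\prod_i x_i^{\beta(n-m+1)-1}\prod_{i<j}(x_j^2-x_i^2)^\beta .
$$

With $r=\min(p,1)$ we have $|x+t|^r\le|x|^r+|t|^r$.

We quote two classical facts.

- **Weyl's formula** [AGZ, Proposition 4.1.3]. The image of Lebesgue measure on $\mathbb K^{m\times n}$ under the map to ordered singular values is a constant multiple of $W(x)\,dx$ on $C$.
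- **Hoeffding's law of large numbers** [Se, §5.4]. If $\xi_1,\xi_2,\dots$ are i.i.d., $g$ is symmetric and $\mathbb E|g(\xi_1,\xi_2)|<\infty$, then $m^{-2}\sum_{i\ne j\le m}g(\xi_i,\xi_j)\to\mathbb E g(\xi_1,\xi_2)$ almost surely.

The function $W$ is a product of nonnegative powers of the linear forms $x_i$ and $x_j\pm x_i$ ($i<j$), all of which are nonnegative on $C$. Therefore

$$
W(\lambda x)=\lambda^{N-m}W(x),\qquad W(x+t)\ge W(x)\qquad(\lambda>0,\ x,t\in C).\tag{5}
$$

Also,

$$
\frac1N\log W(x)=\frac{\alpha_n}{m^2}\sum_{i\ne j}\log|x_i^2-x_j^2|+\frac{\gamma_n}m\sum_i\log x_i,\tag{6}
$$

where

$$
\alpha_n=\frac m{2n}\to\frac c2,\qquad 0\le\gamma_n=\frac{\beta(n-m+1)-1}{\beta n}\to1-c .
$$

Let $D=\{x\in C:|x|\le1\}$. Put $\hat x=x$ for the uniform distribution and $\hat x=x/|x|$ for the cone measure. By Weyl's formula, in both cases

$$
\mathbb P(\mu_n\in A)=\frac{Q_n(A)}{V_n},\qquad Q_n(A)=\int_D\mathbf 1_{\{L_{\hat x}\in A\}}W(x)\,dx,\qquad V_n=\int_DW(x)\,dx .\tag{7}
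$$

Factors of size $e^{O(m\log m)}$ will be negligible, since $m\log m=o(N)$.

## 3. Proof of Theorem 1

### Upper bound

The set $\mathcal K$ is tight by Markov's inequality and closed by the portmanteau theorem, so it is compact. For $0<\varepsilon<1$ let

$$
S_\varepsilon(\mu)=\frac c2\iint\log(|x^2-y^2|+\varepsilon)\,d\mu\,d\mu+(1-c)\int\log(x+\varepsilon)\,d\mu .
$$

Both integrands are continuous and lie between $\log\varepsilon$ and $2\log(1+x)+2\log(1+y)$. The bound $\|\mu\|\le1$ makes them uniformly integrable, so both integrals are continuous and bounded on $\mathcal K$.

By monotone convergence, $S_\varepsilon\downarrow S$ as $\varepsilon\downarrow0$. Hence $S$ is upper semicontinuous and bounded above on $\mathcal K$. It is finite at the uniform law on $[0,1]$. Thus $S^*$ is finite and the stated rate function is good.

In (6), add $\varepsilon$ inside each logarithm and then insert the diagonal terms, whose total is $\alpha_n(\log\varepsilon)/m\to0$. This gives

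$$
N^{-1}\log W(x)\le S_\varepsilon(L_x)+o(1)\quad\text{uniformly in }x\in D.
$$

For nonzero $x\in D$ we have $\hat x\in D$ and, by (5), $W(x)\le W(\hat x)$. Moreover $\operatorname{vol}D\le m^{m/p}$. So for closed $F\subset\mathcal M$,

$$
\limsup_n\frac1N\log Q_n(F)\le\inf_\varepsilon\,\sup_{F\cap\mathcal K}S_\varepsilon=\sup_{F\cap\mathcal K}S.\tag{8}
$$

For the equality, take any $\lambda$ below the infimum. The sets $\{\mu\in F\cap\mathcal K:S_\varepsilon(\mu)\ge\lambda\}$ are nonempty, compact and nested, and $S\ge\lambda$ at any common point.

### Lower bound

Let $O\subset\mathcal M$ be open, and let $\mu\in O\cap\mathcal K$ satisfy $S(\mu)>-\infty$. We show that

$$
\liminf_n\frac1N\log Q_n(O)\ge S(\mu).\tag{9}
$$

*Step 1: sample.* There are points $y=y^{(n)}\in C$ with $\limsup|y|\le1$ and

$$
L_y\to\mu,\qquad\liminf N^{-1}\log W(y)\ge S(\mu).\tag{10}
$$

Indeed, take an i.i.d. sequence with law $\mu$, and let $y$ be its first $m$ terms in increasing order. If $c<1$, both integrals in $S(\mu)$ converge absolutely. All three properties then hold almost surely, by (6) and the ordinary and Hoeffding laws of large numbers.

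If $c=1$, then $\log x$ need not be $\mu$-integrable, so we also add $\gamma_n\to0$ to every coordinate. This does not decrease the first term of (6), and it makes the second at least $\gamma_n\log\gamma_n\to0$. In either case, fix one realization with the three properties.

*Step 2: move to the sphere.* If $|y|\ge1$, let $z=y/|y|$; the dilation factor tends to $1$ along such $n$. If $|y|<1$, obtain $z$ by raising the largest coordinate of $y$ until $|z|=1$. This moves mass $1/m$, and by (5) it does not decrease $W$. Thus $z\in C$, $|z|=1$, and (10) holds for $z$.

*Step 3: thicken.* Let

$$
\theta=(1-m^{-r})^{1/r}\to1,\qquad T=\{t\in C:t_m\le1/m\}.
$$

Then $\operatorname{vol}T=m^{-m}/m!\ge m^{-2m}$. Every $x\in\theta z+T$ satisfies $\theta\le|x|\le1$ and, by (5), $W(x)\ge\theta^{N-m}W(z)$.

Both $x$ and $x/|x|$ arise from $z$ by a dilation with factor in $[\theta,1]$, followed by moving each coordinate by at most $1/(\theta m)$. Hence $L_{\hat x}\to\mu$ uniformly over $x\in\theta z+T$. For large $n$, therefore,

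$$
Q_n(O)\ge m^{-2m}\,\theta^{N-m}\,W(z).
$$

Together with (10), this proves (9).

### Normalization

Taking $F=O=\mathcal M$ in (8) and (9) gives $N^{-1}\log V_n\to S^*$. By (7), the bounds (8) and (9) are then the asserted LDP.

Finally, substitute $y_i=x_i^2$ in $Z_n$. For $p=\infty$ this gives $Z_n=2^mm!\,V_n$. For $p<\infty$, the integral of $W$ over $\{x\in C:|x|\le s\}$ equals $s^NV_n$, so

$$
Z_n=2^mm!\int_Ce^{-N|x|^p}W(x)\,dx=2^mm!\,V_n\,N^{-N/p}\,\Gamma(1+N/p).
$$

Stirling's formula yields $N^{-1}\log Z_n\to S^*-\log(ep)/p$. ∎

## 4. Proof of Theorem 2

We use the variable $y=x^2$. Put

$$
\kappa=\frac{1-c}2,\qquad E(\nu,\nu')=\iint\log|y-t|\,d\nu(y)\,d\nu'(t),\qquad\Sigma(\nu)=\frac c2E(\nu,\nu)+\kappa\int\log y\,d\nu .
$$

Then $S(\mu)=\Sigma(\nu)$ when $\nu$ is the image of $\mu$ under squaring. The candidate (3) becomes the measure $\nu^*$ with density

$$
\rho(y)=\frac{\sqrt{(y-a)(b-y)}}{2\pi c\,y}\,h(y),\qquad a<y<b .
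$$

For $p<\infty$, set $J=(0,\infty)$ and $v(y)=y^q/p$. For $p=\infty$, set $J=(0,1)$ and $v=0$. In both cases $h$ is positive on $J$, and holomorphic near $J$ and in the upper half-plane.

Let $R(\zeta)=\sqrt{(\zeta-a)(\zeta-b)}$ be the branch on $\mathbb C\setminus[a,b]$ with $R(\zeta)\sim\zeta$ at infinity. It is negative to the left of $a$ and positive to the right of $b$. On the cut, $R(y+i0)=i\sqrt{(y-a)(b-y)}$.

We use three standard arcsine integrals, where $\zeta\notin[a,b]$ and $y\in[a,b]$:

$$
\int\frac{d\omega(t)}{\zeta-t}=\frac1{R(\zeta)},\qquad \int\log|y-t|\,d\omega(t)=\Lambda:=\log\frac{b-a}4,\qquad\int\log t\,d\omega=\Lambda_0:=2\log\frac{\sqrt a+\sqrt b}2 .\tag{11}
$$

### The endpoints

The ratio $\int t^q\,d\omega'/\int t^q\,d\omega$ depends only on $a/b$. It is continuous in $a/b$, by dominated convergence after the substitution $t=a+(b-a)u$. It vanishes exactly at $a/b=0$ and tends to $1$ as $a/b\to1$.

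So it takes the value $(1-c)/(1+c)$, and a dilation then solves (1). Fix any solution. Note that $a=0$ exactly when $c=1$, also for $p=\infty$.

### The Cauchy transform of the candidate

Let $d\tau=t^q\,d\omega$ if $p<\infty$, and $\tau=(1+c)\delta_1$ if $p=\infty$. Define

$$
f(\zeta)=R(\zeta)\int\frac{d\tau(t)}{\zeta-t},\qquad G(\zeta)=\frac{f(\zeta)-(1-c)}{2c\,\zeta}.
$$

We have $f(\infty)=1+c$. If $a>0$, a change of variables gives $d\omega'=\sqrt{ab}\,t^{-1}d\omega$, so (1) or (2) gives $f(0)=\sqrt{ab}\int t^{-1}d\tau=1-c$. Hence $G$ is holomorphic off $[a,b]$, and $G(\zeta)\sim1/\zeta$ at infinity.

In the upper half-plane, $f=2\zeta v'-Rh$. For $p<\infty$ this follows from the first formula in (11), and for $p=\infty$ it is immediate. Equivalently,

$$
cG(\zeta)+\frac\kappa\zeta-v'(\zeta)=-\frac{R(\zeta)h(\zeta)}{2\zeta}.\tag{12}
$$

Thus $G$ extends continuously to $J$ from above, and $\operatorname{Im}G(y+i0)=-\pi\rho(y)$ on $(a,b)$. Also $G(\bar\zeta)=\overline{G(\zeta)}$.

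At each endpoint $w\in\{a,b\}$ we have $(\zeta-w)G(\zeta)\to0$ as $\zeta\to w$. This is clear from (12) if $w\in J$, and from $f=(1+c)\sqrt{(\zeta-a)/(\zeta-1)}$ if $p=\infty$.

In the remaining case, $p<\infty$ and $w=a=0$, we need $Rh\to0$ as $\zeta\to0$ in the upper half-plane. By homogeneity and continuity, $|\zeta^q-t^q|/|\zeta-t|\le\mathrm{const}\cdot(|\zeta|+t)^{q-1}$ for $\operatorname{Im}\zeta\ge0$ and $t\ge 0$. So

$$
|R(\zeta)h(\zeta)|\le\mathrm{const}\int|\zeta|^{1/2}(|\zeta|+t)^{q-1}\,d\omega(t)\to0
$$

by dominated convergence, with majorant a multiple of $1+t^{q-1/2}$.

Now apply Cauchy's formula outside a contour made of the two sides of the cut and two small circles around the endpoints. The circles contribute nothing in the limit, so

$$
G(\zeta)=\int_a^b\frac{\rho(t)}{\zeta-t}\,dt .
$$

The integral converges absolutely, as one sees by taking $\zeta>b$ and using $\rho\ge0$. Since $G(\zeta)\sim1/\zeta$, the measure $\nu^*$ is a probability measure.

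Let $U(\zeta)=\int\log|\zeta-t|\,d\nu^*(t)$. Then $\partial_yU(y+i\varepsilon)=\operatorname{Re}G(y+i\varepsilon)$. Letting $\varepsilon\downarrow0$ shows that $U$ is $C^1$ on $J$, with $U'(y)=\operatorname{Re}G(y+i0)$. Put

$$
\varphi(y)=cU(y)+\kappa\log y-v(y).
$$

By (12), $\varphi'$ is positive on $(0,a)$, zero on $(a,b)$ and negative on $J\cap(b,\infty)$. So there is a constant $\ell$ such that

$$
\varphi\le\ell\ \text{ on }J,\qquad\varphi=\ell\ \text{ on }(a,b).\tag{13}
$$

In particular, $U$ is bounded on $(a,b)$, so $E(\nu^*,\nu^*)$ is finite.

### Optimality and uniqueness

Let $\nu\ne\nu^*$ be a probability measure on $\bar J$ with $\int v\,d\nu<\infty$ and $\Sigma(\nu)>-\infty$. It has no atoms, so $\nu(J)=1$.

We recall the usual concavity argument (compare [AGZ, Lemma 2.6.2]). Put $\sigma=\nu-\nu^*$ and use $\log|u|=\int_0^\infty(e^{-s}-e^{-su^2})\frac{ds}{2s}$. This gives

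$$
2E(\nu,\nu^*)-E(\nu,\nu)-E(\nu^*,\nu^*)=\int_0^\infty\!\!\iint e^{-s(y-t)^2}d\sigma(y)\,d\sigma(t)\,\frac{ds}{2s}>0 .
$$

Fubini's theorem applies to each energy because the integrand representing $\log|u|$ has constant sign in $s$, and $\log^+|y-t|$ is integrable. The inequality holds because a Gaussian has a strictly positive Fourier transform and $\sigma\ne0$. Combining it with (13),

$$
\Sigma(\nu)-\int v\,d\nu<\int\varphi\,d\nu-\frac c2E(\nu^*,\nu^*)\le\ell-\frac c2E(\nu^*,\nu^*)=\Sigma(\nu^*)-\int v\,d\nu^* .\tag{14}
$$

For $p=\infty$, this says that $\mu^*$ is the unique maximizer of $S$ on $\mathcal K$.

For $p<\infty$, dilating $\nu^*$ by $\lambda$ adds $\frac12\log\lambda$ to $\Sigma$ and multiplies $\int v\,d\nu^*$ by $\lambda^q$. By (14), $\lambda=1$ is optimal. Differentiating there gives $\int v\,d\nu^*=1/p$, that is, $\|\mu^*\|=1$. Every $\mu\in\mathcal K$ has $\int v\,d\nu\le1/p$, so (14) again shows that $\mu^*$ is the unique maximizer.

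The support of $\mu^*$ determines $(a,b)$, so the solution of (1) is unique too.

### The value

Integrate the identity $\varphi=\ell$ against $\nu^*$ and against $\omega$. By (11),

$$
\ell=2S^*-\kappa U(0)-\frac1p=c\Lambda+\kappa\Lambda_0-\frac{1+c}p .\tag{15}
$$

If $c=1$, this is (4).

If $c<1$, write $|y-ab/t|=(y/t)\,|t-ab/y|$. Then (11) gives $\int\log|y-t|\,d\omega'(t)=\log y+\Lambda-\Lambda_0$ for $y\in[a,b]$. Integrating $\varphi=\ell$ against $\omega'$ therefore yields

$$
\ell=c\big(U(0)+\Lambda-\Lambda_0\big)+\kappa\big(\log(ab)-\Lambda_0\big)-\frac{1-c}p .
$$

Comparison with (15) gives $cU(0)=\Lambda_0-\kappa\log(ab)-2c/p$. Substituting this into (15),

$$
2S^*=c\Lambda+\frac{\kappa(1+c)}c\Lambda_0-\frac{\kappa^2}c\log(ab)-\frac1p ,
$$

which is (4). ∎

## 5. Special cases

**The operator norm.** For $p=\infty$, the density (3) is

$$
\frac{1+c}{\pi cx}\sqrt{\frac{x^2-\big(\frac{1-c}{1+c}\big)^2}{1-x^2}},\qquad \frac{1-c}{1+c}<x<1 .
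$$

Here $(b-a)/4=c/(1+c)^2$ and $(\sqrt a+\sqrt b)/2=1/(1+c)$, so (4) gives

$$
B_{c,\infty}=\frac c2\log c-\frac{(1-c)^2}{4c}\log(1-c)-\frac{(1+c)^2}{4c}\log(1+c).
$$

These are the formulas of [JKP, Theorem 8].

**The Hilbert–Schmidt norm.** For $p=2$, (1) reads $(a+b)/2=1+c$, $\sqrt{ab}=1-c$ and $h=1$. So $\nu^*$ is the Marchenko–Pastur law, and

$$
S^*=\frac c4\log c-\frac{(1-c)^2}{4c}\log(1-c)-\frac14 .
$$

This agrees with the value of $B_{c,2}$ obtained in [JKP] from Selberg's integral.

**Aspect ratio one.** For $c=1$ and $p<\infty$, we get

$$
a=0,\qquad b^{p/2}=\frac{p\sqrt\pi\,\Gamma(p/2)}{\Gamma((p+1)/2)},\qquad S^*=\frac12\log\frac b4-\frac1{2p}.
$$

This is the constant of [KPT, Theorem 1.5], after changing the speed from $n^2$ to $\beta n^2$.
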